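# Tight spans of bounded dimension: sharp size and optimal incremental construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein gave an incremental algorithm for tight spans that are homeomorphic to subsets of the plane. We remove the planarity assumption and treat every fixed dimension $d$. A tight span of dimension at most $d$ on $n$ points has $O(n^{2d-1})$ faces, and this is sharp. The previous bound was $O(n^{2d^2})$. We construct the tight span, or detect that its dimension exceeds $d$, in $O(n^{2d-1})$ time per inserted point. This is optimal when vertex coordinates are output.

## 1. Introduction

Let $(X,\rho)$ be a metric space with $n\ge2$ elements, called *sites*. Its *tight span* $T(X)$ [3, 8] is the complex of bounded faces of
$$P(X)=\{f\in\mathbb R^X: f(x)+f(y)\ge\rho(x,y)\text{ for all }x,y\in X\}.$$

**Previous results.** Eppstein [4] showed that if $T(X)$ is homeomorphic to a subset of the plane, then a complex of rectangles isometric to it can be built in $O(n^2)$ time, with $O(n)$ time per site. He asked for concise representations and efficient algorithms for all two-dimensional tight spans, and for tighter bounds in each fixed dimension.

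The best general results I know of are those of Eppstein and Löffler [5], shown in the table. They also ask for tighter bounds, even for $d=2$. Their better face bound for general position does not help here, since generic metrics have dimension at least $n/3$ [2]. Without a bound on the dimension, the size can be exponential [6]. The algorithm of [7] needs the vertices as input. Dress's criterion [3] tests whether $\dim T(X)\le d$ by examining all $(2d+2)$-element subsets.

| Worst case for $\dim T(X)\le d$ | Eppstein–Löffler | This paper |
|---|---|---|
| Vertices | $O(n^{2d})$ | $\Theta(n^{2d-1})$ |
| All faces | $O(n^{2d^2})$ | $\Theta(n^{2d-1})$ |
| All faces, $d=2$ | $O(n^8)$ | $\Theta(n^3)$ |
| Construction with coordinates | polynomial | $\Theta(n^{2d})$, incremental |

Throughout, $d\ge1$ is fixed and implied constants depend only on $d$. As in [4], arithmetic is exact and has unit cost.

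**Theorem 1.** If $\dim T(X)\le d$, then $T(X)$ has $O(n^{2d-1})$ faces. Some such tight spans have $\Omega(n^{2d-1})$ vertices.

**Theorem 2.** A deterministic algorithm inserts a site into a tight span of dimension at most $d$ in $O(n^{2d-1})$ worst-case time. It either reports correctly that the dimension now exceeds $d$, or produces the new complex with its face incidences and vertex coordinates. Hence in $O(n^{2d})$ time one can decide whether $\dim T(X)\le d$ and, if so, construct $T(X)$.

By Theorem 1, both construction times are optimal for this output, since that many coordinates must be written. The case $d=1$ of tree metrics is classical. The results are new for $d\ge2$.

On planar inputs the algorithm of [4] remains faster, because it outputs a coarser complex. Section 7 shows that recognizing all two-dimensional tight spans in quadratic time would give quadratic-time triangle detection.

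Representative sites and incremental insertion are ideas from [4]. Section 3 adapts the idea of [5] of naming a vertex by a few tight constraints. The main new step is Section 4, which shows that one site of the name can be omitted.

## 2. Cells and frames

A *pair* $xy$ of sites may be a loop. Write $h(xy)=h(x)+h(y)$ for $h\in\mathbb R^X$. The *slack* of $xy$ at $f$ is $f(xy)-\rho(x,y)$. The graph $G_f$ on $X$ consists of the *tight* pairs, those with slack zero. On the relative interior of a face $F$ it is a fixed graph $G_F$.

We use these standard facts [3].

- $T(X)$ is the set of coordinatewise minimal points of $P(X)$. Equivalently, it is the set of $f\in P(X)$ for which $G_f$ has no isolated site.
- $\dim F$ is the number of bipartite components of $G_F$.
- If $f\in T(X)$ has a loop at $x$, then $f=\rho(x,\cdot)$, so $x$ is adjacent to every site.
- For $Z\subseteq X$, every point of $T(Z)$ extends to a point of $T(X)$, and every vertex to a vertex. In particular $\dim T(Z)\le\dim T(X)$.

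A *cell* is a maximal face of $T(X)$. A *$k$-cell* is a cell of dimension $k$.

**Lemma 1.** A face $F$ of $T(X)$ is a cell if and only if every component of $G_F$ is complete bipartite.

*Proof.* Take $f$ in the relative interior of $F$. If $f+h$ lies in a bounded face containing $f$, then
$$h(x)=-\min\{h(y):xy\in G_f\}\qquad\text{for all }x.\tag{1}$$
If the components are complete bipartite, (1) gives $h(xy)=0$ on all edges. So $f+h\in F$, and $F$ is maximal.

Conversely, let $F$ be maximal and let $x$ have no loop. Write $N(x)$ for its neighborhood. Put $h=1$ on $N(x)$, $h=-1$ on $\{z:N(z)\subseteq N(x)\}$, and $h=0$ elsewhere. Every edge has nonnegative $h$-sum, and every site lies on an edge of sum zero. Thus $f+\varepsilon h\in T(X)$ for small $\varepsilon>0$. By maximality, all edges have sum zero. So the component of $x$ is bipartite and $x$ is adjacent to its whole opposite class. This holds for every loopless $x$. It also rules out a loop, which would lie in the component of every site. ∎

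The components of a cell's graph are its *blocks*, and their color classes are its *sides*. Write $\bar\alpha$ for the side opposite $\alpha$. The directions of the cell are spanned by the vectors $\Delta_\alpha=\mathbf 1_\alpha-\mathbf 1_{\bar\alpha}$.

The pairs that become tight on a facet $\tau$ all run between two sides, which may be equal but are not opposite. We say that $\tau$ *joins* these sides. In particular, a $k$-cell has at most $2k^2$ facets.

Sites with equal neighborhoods are *twins*. By (1), twins in $G_f$ lie in the same side of every cell containing $f$. This gives:

> **(T)** A side $\alpha$ not joined by $\tau$ is a full twin class of $G_\tau$, with neighborhood $\bar\alpha$. The direction $\Delta_\alpha$ points out of the cell at $\tau$ exactly when $\bar\alpha$ is a joined side. In that case $\alpha$ is not joined, and $\tau$ together with any one site of $\alpha$ determines $\Delta_\alpha$, hence the cell.

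Call a matching $M$ in a graph *forced* if it is the only nonnegative edge weighting of the subgraph induced on $V(M)$ with all degrees equal to 1. Loops count twice. We use the *pendant rule*: if $M$ is forced, $xr$ is a non-loop edge disjoint from $M$, and $r$ is the only neighbor of $x$ in $V(M)\cup\{x,r\}$, then $M+xr$ is forced.

**Lemma 2** (a form of Dress's criterion). If $f\in P(X)$ and $G_f$ has a forced matching $M$, then $\dim T(X)\ge|M|$.

*Proof.* Let $Z=V(M)$. By Farkas' lemma, some $h\in\mathbb R^Z$ has sum zero on $M$ and positive sum on all other edges of $G_f[Z]$. The graph of $f|_Z+\varepsilon h$ is then $M$, so $\dim T(Z)\ge|M|$. ∎

A *frame* is a set $R$ of $2d$ sites together with a point $u\in P(R)$ whose graph is a perfect matching. Put
$$\phi_u(x)=\max_{r\in R}\,(\rho(x,r)-u(r)).$$
The frame is *generic* if every $x$ has a unique maximizer. Generic frames are dense in the $d$-dimensional set of frames with a given matching.

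**Lemma 3.** Suppose $\dim T(X)\le d$. Then $\phi_u$ is the unique point of $T(X)$ extending $u$. If the frame is generic, $\phi_u$ is relatively interior to a $d$-cell with one site of $R$ in each side. This cell can be computed in $O(n)$ time.

*Proof.* Let $f\in T(X)$ extend $u$. A site with no neighbor in $R$ has no loop, so it has a neighbor outside $R$. The pendant rule then contradicts Lemma 2. Hence $f=\phi_u$.

Near a generic frame, $\phi$ is affine and injective, which gives the $d$-cell. The maximizers identify its sides. Within its affine hull, the cell is defined by the inequalities for pairs meeting $R$, because any relatively interior solution $f$ of these equals $\phi_{f|_R}$. These $O(n)$ inequalities have $O(1)$ different normals. ∎

## 3. Naming faces by tight pairs

For a site $s$, an *$s$-facet* is a facet of a $d$-cell that joins two different sides $\beta\ni s$ and $\gamma$, and in whose graph $s$ is adjacent to all of $\gamma$.

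Order the sites, and let $o$ be the first. We treat two types of face $F$ together:

- **Type I:** a $k$-cell.
- **Type II:** an $o$-facet. Here $k=d-1$.

In both types $G_F$ has $k$ bipartite components, and we again speak of blocks and sides. Number the blocks in the order of their first sites. Call the sides of block $i$ $A_i$ and $B_i$, where $A_i$ contains its first site.

All blocks are complete bipartite, except block 1 in type II. There $A_1=\beta\cup\bar\gamma$, $B_1=\bar\beta\cup\gamma$, and $o$ is adjacent to all of $B_1$. A *guard set* is a set $D\subseteq B_1$ containing a neighbor of every site of $A_1$. One site from $\bar\beta$ and one from $\gamma$ form a guard set, so every site of $B_1$ lies in a two-element guard set. In type I we use $D=\emptyset$.

Put $[x]=\mathbf e_i\in\mathbb R^k$ for $x\in B_i$ and $[x]=-\mathbf e_i$ for $x\in A_i$. Put $[xy]=[x]+[y]$. We identify $t\in\mathbb R^k$ with the direction $x\mapsto\langle[x],t\rangle$ of $F$. A pair is *extra* if it is not an edge of $G_F$.

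The tangent cone of $F$ at a point $w$ is full-dimensional, and is bounded by hyperplanes $t_i=\pm t_j$ and $t_i=0$. So its interior contains a signed permutation $\xi$ of $(1,\dots,k)$, and
$$\langle[e],\xi\rangle\in\{1,\dots,2k\}\quad\text{for every extra pair $e$ tight at }w.\tag{2}$$
In particular, no nontrivial nonnegative combination of these vectors $[e]$ vanishes.

Let $\omega=(1,\delta,\dots,\delta^{k-1})$, where $\delta>0$ is sufficiently small in terms of $k$. Write $\operatorname{cone}(E)$ for the cone generated by $\{[e]:e\in E\}$.

**Lemma 4.** Let $E$ be any set of pairs with $\omega\in\operatorname{cone}(E)$, and let $D$ be a guard set. Suppose $h\ne0$ has nonnegative sum on every edge of $G_F$, and sum zero on $E$ and on the pairs $oz$ with $z\in D$. Then the first nonzero coordinate of $h$ is positive.

*Proof.* If $h$ is negative somewhere on a side, it is positive on the whole opposite side. This is clear for complete blocks. For block 1 in type II, the following implications prove it:

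- A negative site in $A_1$ makes some guard positive, hence $o$ negative, hence all of $B_1$ positive.
- A negative site in $B_1$ makes $o$ positive, hence all guards negative, hence all of $A_1$ positive.

Put $\theta_i=-1$ if $B_i$ has a negative site, $\theta_i=1$ if $A_i$ has one, and $\theta_i=0$ otherwise. Then $\langle[x],\theta\rangle\le\operatorname{sign}h(x)$ for every $x$. So $\langle[e],\theta\rangle\le0$ on $E$, and $\langle\omega,\theta\rangle\le0$.

If $\theta=0$, then $h\ge0$ and we are done. Otherwise the first nonzero $\theta_i$ is $-1$. Then $h$ is positive at the first site of $A_i$, which precedes all negative sites. ∎

**Corollary 5.** Let $E$ consist of extra pairs tight at $w\in F$, with $\omega\in\operatorname{cone}(E)$. For small $\varepsilon>0$, the relatively interior point $w+\varepsilon\xi$ is the lexicographically least point of $P(X)$ having slack $\varepsilon\langle[e],\xi\rangle$ on each $e\in E$ and slack zero on each $oz$, $z\in D$. Thus $E$, $D$ and the integers in (2) determine $F$. ∎

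Taking $w$ to minimize $\omega$ on $F$ gives such a set with $|E|\le k$. Hence **there are $O(n^{2k})$ cells of dimension $k$**. Since $\omega>0$, every such $E$ has an endpoint in each $B_i$.

## 4. Omitting one site

**Proposition 6.** Suppose $\dim T(X)\le d$, and let $s$ be a site. Then there are

1. $O(n^{2d-1})$ cells of dimension $d$;
2. $O(n^{2d-2})$ cells of dimension $d$ having $\{s\}$ as a side;
3. $O(n^{2d-2})$ $s$-facets.

Part 1 and Corollary 5 prove the upper bound in Theorem 1, since each cell has $O(1)$ faces. Parts 2 and 3 will bound the work of an insertion.

*Proof.* For part 2 put $s$ last in the order. For part 3 put it first. Let $F$ be of type I with $k=d$, or of type II. We encode $F$ by $O(1)$ bits and a list of sites. The list has at most $2k-1$ sites in type I and at most $2k$ in type II, and it meets every $B_i$. All three parts follow.

### The face farthest from $o$

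Let $F^*$ be the face of $F$ on which $f(o)$ is largest, that is, on which $t_1$ is smallest. Let $\mathcal X$ be the set of extra pairs tight throughout $F^*$. The vector $\mathbf e_1$ is relatively interior to the normal cone of $F^*$, so
$$\mathbf e_1=\sum_{e\in\mathcal X}\mu_e[e]\qquad\text{with all }\mu_e>0.\tag{3}$$

Let $I$ be the set of blocks met by $\mathcal X$. The pairs of $\mathcal X$ connect all these blocks to block 1, since otherwise a part of the sum (3) would vanish, contrary to (2). Their vectors therefore span $\mathbb R^I$. So $F^*$ is parametrized by the coordinates outside $I$. Moreover,
$$\text{no pair of $\mathcal X$ has an endpoint in }A_1.\tag{4}$$
To see this, take $\xi$ as in (2). Among all endpoints of pairs in $\mathcal X$, choose $x$ minimizing $\langle[x],\xi\rangle$, and let $xy\in\mathcal X$. Then $\langle-[y],\xi\rangle<\langle[x],\xi\rangle$, so the side opposite $y$ contains no endpoint. By (3), that side is $A_1$.

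Let $w$ be a vertex minimizing $\omega$ on $F^*$. Linear programming duality gives a set $E^*$ of at most $k-|I|$ extra pairs tight at $w$, and coefficients $0\le\lambda_e=O(\delta)$, with
$$\omega^*:=\omega-\sum_{e\in E^*}\lambda_e[e]\in\mathbb R^I.$$
Note that $\omega^*=\mathbf e_1+O(\delta)$.

Choose $\xi$ at $w$ as in (2). In the same way, choose a bounded integer vector $\xi^*$, zero on $I$, such that $p=w+\varepsilon\xi^*$ is relatively interior to $F^*$. Then $G_p=G_F\cup\mathcal X$.

### Bases

A *basis* is a set $E\subseteq\mathcal X$ of $|I|$ pairs with independent vectors and $\omega^*\in\operatorname{cone}(E)$. Only finitely many vector configurations occur in dimension $k$. So, for small $\delta$, bases exist by (3), and every basis has $\mathbf e_1\in\operatorname{cone}(E)$. Corollary 5 applies to $E\cup E^*$.

Any $e\in\mathcal X\setminus E$ can be *exchanged* for some member of a basis $E$ to give another basis. Indeed, by (2) the expansion of $[e]$ in the basis has a positive coefficient, so the ratio test of the simplex method applies.

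Call $F$ *easy* if either of the following holds:

- some basis has fewer than $2|I|$ distinct endpoints;
- $F$ has type II, and the endpoints of some basis include a guard set.

For easy faces, Corollary 5 gives the required encoding. In the first case of type II, we add one site to complete a guard set.

From now on $F$ is *hard*, meaning not easy. Every basis is then a matching without loops, which has this consequence:

> **(H)** If $e\in\mathcal X\setminus E$ shares an endpoint with a pair of the basis $E$, then exchanging $e$ removes that pair. In particular, no pair of $\mathcal X\setminus E$ has both endpoints in $V(E)$.

### Flowers

Borrowing a term from matching theory, a *flower* of a basis $E$ is a sequence $u_0=o,u_1,\dots,u_{2q}$ such that:

- $u_{2j-1}u_{2j}\in E$ for $1\le j\le q$;
- $u_{2j-2}$ and $u_{2j-1}$ lie in opposite sides of a block, and these $q$ blocks are distinct;
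- $u_{2q}$ lies in the side of $u_{2m-1}$ for some $m\le q$.

Each $u_{2j-2}u_{2j-1}$ is an edge of $G_F$.

Every basis has a flower. Write $\mathbf e_1$ as a nonnegative combination of its vectors, and use only pairs with positive coefficient. Start with a pair meeting $B_1$. On entering a new block, leave by a pair meeting the opposite side. Such a pair exists because that coordinate of $\mathbf e_1$ is zero. Stop when a block repeats. The last site cannot lie in the side of $u_{2m-2}$, since the vectors of the pairs numbered $m,\dots,q$ would then sum to zero.

Choose the basis and flower with $q$ minimum. Subject to this, minimize the sum of the positions of the sites of $L=V(E)$ in the site order. Put
$$a=u_{2m-2},\qquad b=u_{2m-1},\qquad c=u_{2q-1},\qquad y=u_{2q}.$$
Thus $[y]=[b]=-[a]$. If $m=q$, name the last two sites so that $y$ precedes $c$. In type II choose a guard set $\{u_1,r\}$. Put $E^-=E\setminus\{cy\}$.

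The *record* of $F$ consists of $E^-$, $E^*$, the sites $u_1,\dots,u_{2q-1}$, the site $r$ in type II, the vectors $[x]$ of all these sites, and $m,\xi,\xi^*$. The endpoint $y$ of $cy$ is omitted. The record lists the permitted number of sites. It meets every $B_i$, because $b$ lies in the side of $y$.

It remains to prove that hard faces $F,F'$ of the same type with the same record are equal. Primes refer to $F'$. Its chosen basis is $E^-+cy'$.

**Claim A.** If $f\in F$ and $f'\in F'$ have equal slacks on $E^-\cup E^*$, then $h=f'-f$ satisfies $\|h\|_\infty=|h(o)|$.

The sums of $h$ are nonnegative on $G_F$ and nonpositive on $G_{F'}$. Hence
$$h(u_j)=(-1)^jh(o)\quad(j<2q),\qquad\text{and in type II}\quad h(r)=-h(o).\tag{5}$$
Suppose $\|h\|_\infty>|h(o)|$. Let $\tilde h(x)=\operatorname{sign}h(x)$ where $|h(x)|=\|h\|_\infty$, and $\tilde h(x)=0$ elsewhere. This is an odd nondecreasing function of $h(x)$, so it preserves the weak inequalities and the equalities for sums. By (5), $\tilde h(cb)=0$. Also $[cb]=[cy]=[cy']'$.

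Lemma 4, with the pairs $E^-\cup E^*\cup\{cb\}$, therefore applies both to $(F,\tilde h)$ and to $(F',-\tilde h)$. This contradiction proves Claim A.

**Claim B.** $p(o)=p'(o)$.

Otherwise, by symmetry, assume $h=p'-p$ has $h(o)=\eta>0$. By Claim A, $\|h\|_\infty=\eta$. Write $G=G_p$ and $G'=G_{p'}$. A pair with $h$-sum zero belongs to both graphs or to neither.

We have $h(a)=\eta$ and $ay'\in G'$. So $h(y')=-\eta$ and $ay'\in G$. Similarly, $h(c)=-\eta$ and $cy\in G$ give $h(y)=\eta$. Thus $y'\ne y$. Since $E^-+cy'$ is a matching, $y'\notin L\cup\{o\}$. We show that
$$\text{every edge }xy'\text{ of }G\text{ is an edge of }G_{F'}.\tag{6}$$
Such an edge has $h(x)=\eta$, so it lies in $G'$, and $x\ne c$. If it were extra for $F'$, then (H) would make $E^-+xy'$ a basis of $F'$. The sums of $h$ vanish on this basis and on $E^*$. Lemma 4 for $(F',-h)$ would then contradict $-h(o)<0$. This proves (6).

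*Case 1: $yy'\in G$.*

Suppose first that $y'$ lies in the side of $y$ in $F$. By (H), $E^-+yy'$ is a basis. It has the flower $u_0,\dots,u_{2m-2},y,y'$. Minimality of $q$ gives $m=q$. But then $y'$ precedes $c$, by the choice made for $F'$. The new basis has a smaller sum of positions, a contradiction.

Otherwise $ay'$ is extra for $F$. By (4), $a\ne o$, so $m>1$. Exchange $ay'$ for $u_{2m-3}a$. In the new basis, $y$ and $y'$ are endpoints of different pairs. By (H), $yy'$ is not extra, so $[y']=-[y]=[a]$. Then
$$[ay']+\sum_{j=m}^q[u_{2j-1}u_{2j}]=2[a]+[b]+[y]=0,$$
contradicting (2).

*Case 2: $yy'\notin G$.*

Let $Z=L\cup\{o,y'\}$. The following is a perfect matching of $G[Z]$:
$$M=\bigl(E\setminus\{u_{2j-1}u_{2j}:j<m\}\bigr)\cup\{u_{2j-2}u_{2j-1}:j<m\}\cup\{ay'\}.$$

We show that $M$ is forced. For this paragraph only, assign $y'$ the vector $[y]$. By (H), (4) and (6), every edge of $G[Z]$ outside $E$ then has vector zero. Any nonnegative weighting $\nu$ with unit degrees thus satisfies
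$$\sum_{e\in E}\nu(e)[e]=\sum_{x\in Z}[x].$$
By independence, $\nu$ agrees with $M$ on $E$. The sites still to be covered are $u_0,\dots,u_{2m-2},y'$. Their vectors are distinct, and a remaining edge must join opposite vectors. So $\nu=M$.

The blocks outside $I$ are complete bipartite components of $G$. Adding one edge from each gives a forced matching of size $k+1$. In type I this contradicts Lemma 2.

In type II we need one more edge. By hardness and (4), some $x\in A_1$ has no $G$-neighbor in $L$. Since $\{u_1,r\}$ is a guard set, $xr\in G$, and so $h(x)=\eta$. Also $x\notin Z$: it lies outside $L$ by (4), differs from $o$ because $ou_1\in G$, and differs from $y'$ because $h(y')=-\eta$. If $xy'\notin G$, the pendant rule adds $xr$. This gives a forced matching of size $k+2=d+1$, a contradiction.

So suppose $xy'\in G$. Then $y'\in B_1$ by (4), so $oy'\in G$. By (6), $y'\in B_1'$ and $x\in A_1'$. Since $h(xr)=h(xu_1)=0$, the graph $G'$ contains $xr$ but not $xu_1$. As $F'$ is hard, some $x'\in A_1'$ is adjacent in $G'$ to neither $u_1$ nor $y'$, and hence is adjacent to $r$. By (4) for $F'$, the three pairs
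$$ou_1,\qquad xy',\qquad x'r$$
are edges of $G_{F'}$. The stated adjacencies show that their six endpoints are distinct. Two applications of the pendant rule show that they form a forced matching in $G_{F'}$. Adding one edge from each of the other $k-1$ blocks again gives size $d+1$. This proves Claim B.

Finally, let $f=w+\varepsilon\xi$ and $f'=w'+\varepsilon\xi$. They have equal slacks on $E^-\cup E^*$. By Claim B, $f(o)=p(o)-\varepsilon\xi_1=f'(o)$. Claim A gives $f=f'$. These points are relatively interior to $F$ and $F'$, so $F=F'$. ∎

## 5. The lower bound

Let $S$ be a metric tree, and give $S^d$ the maximum metric. Every finite $X\subset S^d$ has $\dim T(X)\le d$. Otherwise, take $f$ relatively interior to a cell with more than $d$ blocks, and choose one edge in each block. Two of these edges, $ab$ and $a'b'$, attain their lengths in the same coordinate. The four-point condition in $S$ gives
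$$\rho(a,b)+\rho(a',b')\le\max\{\rho(a,a')+\rho(b,b'),\ \rho(a,b')+\rho(a',b)\}.$$
The left side equals $f(ab)+f(a'b')$. The right side is strictly smaller than this, because its pairs are not tight. This is a contradiction.

Now fix $m\ge1$ and put $K=2m+2$. Let $S$ have a center $*$ and a leg of length $K$ ending at a leaf $\ell_0$. For $1\le j\le m$, attach a unit edge $*z_j$, and attach to $z_j$ two edges of length $K-1$ ending at leaves $\ell_j,\ell_j'$. Take the following $O(m)$ sites, with unspecified coordinates equal to $*$:

- $p_{i,\ell}$, for each $i\le d$ and each leaf $\ell$, has coordinate $i$ equal to $\ell$.
- $q_{i,a}$, for $2\le i\le d$ and $1\le a\le m$, has coordinate 1 equal to $\ell_0$, and coordinate $i$ at distance $K-a$ from $*$ toward $\ell_0$.

Choose $j_1,\dots,j_d,a_2,\dots,a_d\in\{1,\dots,m\}$. Define $w\in S^d$ by $w_1=z_{j_1}$, with $w_i$ at distance $1+a_i$ from $*$ toward $\ell_{j_i}$ for $i\ge2$. Let $f\in P(X)$ be the distance from $w$.

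The distance $f(p_{i,\ell})$ is attained in coordinate $i$. These distances determine $w$. Every site other than $p_{i,\ell_{j_i}}$ whose distance from $w$ is attained in coordinate $i$ is adjacent to $p_{i,\ell_{j_i}}$ in $G_f$. The distance to $q_{i,a_i}$ is attained in both coordinates 1 and $i$. Hence $G_f$ is connected. It contains the triangle $p_{1,\ell_0},p_{1,\ell_{j_1}},p_{1,\ell'_{j_1}}$, so $f$ is a vertex.

This gives $m^{2d-1}$ distinct vertices. Adding further sites of $S^d$ handles every large $n$ and completes the proof of Theorem 1. ∎

## 6. The incremental algorithm

We store each vertex once, with its coordinates. For each cell we store its sides, the side of each site, and its constant-size face lattice with pointers to its vertices. Radix sorting vertex lists identifies common faces in linear time. We start with the segment spanned by two sites.

Suppose $T(Y)$ is stored and has dimension at most $d$. Let $X=Y\cup\{s\}$, with $s$ last in the order. For $f\in T(Y)$ put
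$$g(f)=\max_{x\in Y}\,(\rho(s,x)-f(x)).$$
A site attaining this maximum is *active* at $f$. The *lift* $\hat f=(f,g(f))$ lies in $T(X)$. Call a cell of $T(X)$ *new* if $\{s\}$ is one of its sides.

### 6.1 Pieces

In each cell $\sigma$ of $T(Y)$, choose a representative $r_\alpha$ of each side $\alpha$. If $\dim\sigma=d$, the choice is arbitrary. Otherwise choose $r_\alpha$ to maximize $\rho(s,x)-f(x)$ over $x\in\alpha$. This does not depend on $f\in\sigma$.

The *piece* $(\sigma,\alpha)$ is the part of $\sigma$ where $r_\alpha$ maximizes $\rho(s,r)-f(r)$ among the representatives, provided that this part has full dimension. A piece is *correct* if all sites of $\alpha$ are active throughout it. By Lemma 1, a correct piece lifts to a cell, in which $s$ is added to $\bar\alpha$.

**Lemma 7.** $\dim T(X)\le d$ if and only if all pieces of $d$-cells are correct. In that case the cells of $T(X)$ are the new cells and the lifts of the correct pieces.

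*Proof.* Suppose $\dim T(X)\le d$. Let $f$ be relatively interior to a piece $(\sigma,\alpha)$ of a $d$-cell. By Lemma 3, every system of representatives of $\sigma$ contains an active site. No $r_\beta$ with $\beta\ne\alpha$ is active. Replacing $r_\alpha$ by any $x\in\alpha$ shows that $x$ is active.

Conversely, suppose $T(X)$ has a cell with more than $d$ blocks. By Lemma 2 for $Y$, one block has sides $\{s\}$ and $A$. Take a relatively interior point $f$, and let $R$ represent the sides of $d$ other blocks. Perturb $f$ so that the frame $f|_R$ is generic. Decrease $f|_Y$ to a point $f_0\in T(Y)$. Only coordinates in $A$ can change. By Lemma 3 for $Y$, $f_0$ lies in a $d$-cell with a site of $R$ in every side. But
$$g(f_0)\ge f(s)>\rho(s,r)-f_0(r)\qquad\text{for all }r\in R.$$
So a piece containing $f_0$ is incorrect.

For the last assertion, note that the representatives now compute $g$ on every cell of $T(Y)$. If a cell of $T(X)$ is not new, deleting $s$ from its graph leaves complete bipartite components. By Lemma 1 it is the lift of a correct piece. ∎

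### 6.2 Testing correctness

We cannot afford $O(n)$ time for every $d$-cell, so we test only certain facets. In this subsection all pieces belong to $d$-cells.

A facet $\tau$ of $(\sigma,\alpha)$ is an *exit* if $\Delta_\alpha$ points out of the piece there, and an *entrance* if it points in. For each $\tau$ that is an entrance of some piece, select one such piece $(\sigma',\alpha')$. An exit $\tau$ of $(\sigma,\alpha)$ is *passing* if there is a selected piece at $\tau$ and $r_\alpha\in\alpha'$. Otherwise the exit is *terminal*.

**Lemma 8.** Suppose that for every terminal exit $\tau$ of every piece $(\sigma,\alpha)$, all sites of $\alpha$ are active on $\tau$. Then all pieces of $d$-cells are correct.

*Proof.* Otherwise choose an incorrect piece maximizing $|\alpha|-|\bar\alpha|$. Along $\Delta_\alpha$, the terms of $g$ indexed by $\alpha$ decrease at unit speed, and no term decreases faster. An inactive site of $\alpha$ therefore stays inactive until we reach an exit $\tau$. This exit must be passing.

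The selected piece $(\sigma',\alpha')$ has $\sigma'\ne\sigma$, since otherwise it would be the same piece. So $\tau$ lies in a facet of $\sigma$. By (T), the sites of $\alpha$ are twins there, with neighborhood $\bar\alpha$. Hence $\alpha\subseteq\alpha'$ and $\bar\alpha'\subseteq\bar\alpha$. One inclusion is strict, because $\Delta_\alpha$ leaves $P(Y)$ at $\tau$ and $\Delta_{\alpha'}$ does not. The selected piece is also incorrect, contradicting our choice. ∎

**Lemma 9.** Suppose $\dim T(X)\le d$. Then $O(n^{2d-2})$ distinct polytopes occur as terminal exits, and $O(n^{2d-2})$ cells of dimension $d$ have more than one piece. Pieces sharing an exit have disjoint sides $\alpha$.

*Proof.* The last assertion is (T), applied to the lifted pieces. Also, each $\tau$ is an entrance of at most one piece. Indeed, by (T), the lift of such a piece is determined by $\hat\tau$ and $s$.

Let $\tau$ be a terminal exit of $(\sigma,\alpha)$. Then $\hat\tau$ joins $\bar\alpha\cup\{s\}$ to a side $\gamma$. Suppose $\hat\tau$ is neither an $s$-facet nor the single point $\rho(s,\cdot)$. Choose representatives $R$ of the lifted cell that include $s$ and $r_\alpha$. If $\gamma$ is not the side of $s$, represent it by a site not adjacent to $s$ in $G_{\hat\tau}$. A relatively interior point of $\hat\tau$ then restricts to a frame on $R$.

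Apply Lemma 3 to generic frames approaching this one from the far side of the hyperplane spanned by $\hat\tau|_R$. We obtain a $d$-cell with facet $\hat\tau$, which is entered by raising $r_\alpha$ and lowering $s$. If this cell were a lifted piece, the exit would be passing. So it is new.

Thus $\hat\tau$ is an $s$-facet, a facet of a new $d$-cell, or the point $\rho(s,\cdot)$. Proposition 6 gives the first bound. A facet between two pieces of one cell is a terminal exit of both, which gives the second. ∎

### 6.3 Finding the new cells

Assume now that $\dim T(X)\le d$. We treat $\varepsilon$ as a formal infinitesimal.

**Dimension $k<d$.** By Corollary 5, a new $k$-cell is named by at most $k$ pairs, one of them containing $s$, and their slacks. There are $O(n^{2k-1})$ candidate names.

For each name, we compute the lexicographically least point with those slacks in $O(n^2)$ time. Fix the coordinates in order, maintaining the lower bounds that fixed coordinates impose on the rest. When minimizing the next coordinate, all other unfixed coordinates outside the named pairs can be made arbitrarily large. Each step is therefore a linear program of constant size, followed by $O(n)$ updates. Infeasible names are discarded.

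We test the resulting graph using Lemma 1, and construct the cell if it is new. This also takes $O(n^2)$ time. The total over all $k<d$ is $O(n^{2d-1})$.

**Dimension $d$.** To *extend* a $(d-1)$-face of $T(X)$, take the barycenter $f$ of its vertices and form
$$f^+=f+\varepsilon(\mathbf 1_{N(s)}-\mathbf 1_{\{s\}}),$$
where $N(s)$ is taken in $G_f$. If $f^+$ is relatively interior to a new $d$-cell, return that cell.

This takes $O(n)$ time. If the cell exists, $2d$ neighborhood scans find its sides. We check that their representatives give a generic frame $u$ with $\phi_u=f^+$, and apply Lemma 3. If a check fails, we return nothing.

**Lemma 10.** Extend the lifts of all terminal exits and of all pieces of $(d-1)$-cells. Then repeatedly extend the facets of each new $d$-cell found. This finds every new $d$-cell.

*Proof.* Let $\sigma$ be a new $d$-cell, with $A$ opposite $\{s\}$. We use induction on $|A|$. The direction $\mathbf 1_{\{s\}}-\mathbf 1_A$ leaves $\sigma$ through some facet $\tau$. By (T), $s$ has no twin in $G_\tau$, and extending $\tau$ returns $\sigma$. It suffices to show that $\tau$ gets extended.

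Let $A_0$ be the set of sites whose only neighbor in $G_\tau$ is $s$. Since $A$ is a joined side, $A_0\subsetneq A$. If $A_0\ne\emptyset$, moving from $\tau$ in direction $\mathbf 1_{\{s\}}-\mathbf 1_{A_0}$ deletes only the edges from $s$ to $A\setminus A_0$. This leaves no site isolated. So $\tau$ is a facet of a new $d$-cell with $A_0$ opposite $\{s\}$, and induction applies.

If $A_0=\emptyset$, then $\tau$ consists of lifted points. The lift of any piece $(\sigma_0,\alpha)$ is the face of $P(X)$ on which $G_{\sigma_0}$ and $sr_\alpha$ are tight. So $\tau$ is either a lifted piece of a $(d-1)$-cell, or a facet of a lifted piece of a $d$-cell.

In the second case, the side $\bar\alpha\cup\{s\}$ is not a twin class. By (T) it is a joined side, so $\tau$ is a lifted exit. This holds for every piece with this facet. None of them has it as an entrance, so the exit is terminal. ∎

### 6.4 Proof of Theorem 2

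An insertion has four steps. We bound their cost assuming $\dim T(X)\le d$.

1. **Compute the pieces.** A $d$-cell with a single piece costs $O(1)$ and is updated in place. Every other cell costs $O(n)$, including the coordinates of its pieces' vertices. There are $O(n^{2d-2})$ such cells, by Corollary 5 and Lemma 9. For cells of dimension below $d$, test correctness directly.

2. **Test the terminal exits.** Group equal facets and classify the exits in linear time. Check the hypothesis of Lemma 8, and reject if it fails. Since $g$ is convex, it suffices to check at vertices. By the disjointness in Lemma 9, each distinct terminal facet costs $O(n)$.

3. **Lift.** Append the coordinate $g(f)$ to every vertex, in $O(1)$ time using representatives. Keep the lifts of the correct pieces as cells.

4. **Add the new cells** as in Section 6.3. A cell is determined by its paired sides, so a trie detects repeats in $O(n)$ time. By Corollary 5, Proposition 6 and Lemma 9, we perform $O(n^{2d-2})$ extensions.

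Steps 1 and 4 produce $M=O(n^{2d-2})$ coordinate vectors. These must be identified with each other and with the $V=O(n^{2d-1})$ stored vertices. We keep the vertices lexicographically sorted, with the lengths of the common prefixes of consecutive entries. Such a list can be preprocessed in $O(V)$ time and then searched in $O(n+\log V)$ time per vector [9]. The $M$ vectors can be sorted in $O(M(n+\log M))$ time [1]. Merging and updating the prefix lengths costs $O(V+Mn)$. Appending a coordinate changes neither the order nor the prefix lengths.

The total is $O(n^{2d-1})$. If Steps 1 and 2 exceed this time bound, then $\dim T(X)>d$ and we reject. If they finish without rejection, Lemmas 7 and 8 show that $\dim T(X)\le d$. Lemma 7 and Section 6.3 then show that the output is $T(X)$. Since the dimension never decreases under insertion, inserting all sites proves the theorem. ∎

The output also gives a concise representation in the sense of [4]. Keep only the representatives and the $O(1)$ inequalities of each cell, which takes $O(n^{2d-1})$ words besides the distance matrix. The distance from a point $f$ of a cell to a site $x$ is $f(x)=\max_r(\rho(x,r)-f(r))$, computable in constant time.

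## 7. An obstacle to quadratic time without planarity

**Proposition 11.** Triangle detection in an $n$-vertex graph reduces in $O(n^2)$ time to deciding whether a metric on $2n$ sites has a tight span of dimension at most two.

*Proof.* Take two copies of each vertex. Put distance 1 between copies of adjacent vertices, and distance 2 between all other distinct sites.

If the graph has a triangle, its six copies induce a perfect matching in the graph of $f\equiv1$. The dimension is then at least three, by Lemma 2.

Conversely, let $f$ be relatively interior to a cell with at least three blocks. Each block has a site with $f(x)\le1$. Three such sites from different blocks are pairwise not tight, so their distances are less than 2. They give a triangle. ∎
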